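\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scP}{\mathscr{P}}
\DeclareMathOperator{\Id}{Id}

\title[Short proofs for towers of TGWAs]{Short proofs for towers of twisted generalized Weyl algebras and their Grothendieck rings}
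\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hartwig and Rosso introduced maps $A(tt')\to A(t)\otimes_R A(t')$ between twisted generalized Weyl algebras (TGWAs), and found generators and relations for the resulting Grothendieck ring in rank two over $\C[z]$. We give a short proof of this presentation directly from the definitions. The simple weight modules are obtained from a height function, and the relations are shown to be complete by one generating function identity. We also show that the maps themselves need not exist when $R=\C[x,y]$. A few lines suffice to construct them modulo torsion over every integral domain, and no torsion occurs in rank one or over a Pr\"ufer domain.
\end{abstract}
\maketitle

\section{Introduction}

A twisted generalized Weyl algebra $A(t)$, in the sense of Mazorchuk and Turowska \cite{MT}, depends on a base ring $R$, a tuple $\si$ of automorphisms and a tuple $t$ of elements of $R$. Hartwig and Rosso \cite{HR} let $t$ vary and study the whole tower of algebras at once. Their paper begins with a comultiplication $\Delta:A(tt')\to A(t)\otimes_R A(t')$ \cite[Thm.~3.3]{HR}, which makes the sum of the Grothendieck groups of weight modules into a ring. It culminates in a presentation of this ring in rank two, by lattice paths on a cylinder \cite[Thm.~5.16]{HR}. We treat both theorems here, without assuming any earlier result about TGWAs. The rank one computations of \cite[\S4]{HR} and \cite{HR2} are not revisited.

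The presentation is proved exactly as stated (Theorem \ref{thm:pres}), and this is where the main simplification lies. The only earlier proof we know is the original one. It imports Hartwig's classification of simple modules \cite[Thm.~B]{H}, which rests on the general theory of modules without inner breaks. It then computes tensor products from a formula for a centralizing element \cite[Prop.~6.3]{H}, proves surjectivity by an induction, and proves injectivity by repeated rewriting. We instead use that the two generators which raise the weight commute with each other. This puts the whole tower inside one skew group algebra, where the classification takes half a page and the tensor product rule can be read off. The rewriting is replaced by two comparisons of coefficients in the identity \eqref{eq:gen}, and surjectivity needs no separate argument.

The comultiplication theorem cannot be proved in its printed generality, because it is false for some integral domains (Example \ref{ex:counter}). The argument in \cite{HR} assumes that a tensor product of torsion-free modules is torsion-free. In Theorem \ref{thm:coprod} we prove the statement for every integral domain after dividing the target by its torsion. Nothing is divided out in rank one or over a Pr\"ufer domain, so the computations over $\C[z]$ in \cite{HR} are not affected by the counterexample.

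Several ideas below come from earlier work. The check of the defining relations in Theorem \ref{thm:coprod} and the additivity step at the end of Theorem \ref{thm:pres} follow \cite{HR}. The latter is the usual argument for valuations on a distributive lattice \cite{Rota}. The diagonal tensor product is the classical Segre product; compare Takeuchi's product \cite{Tak}. Localizations of TGWAs are studied in \cite[\S5]{FH}. Proposition \ref{prop:simples} is Hartwig's theorem, and his proof also turns on a nilpotency statement. Explicit models of the simple modules appear in \cite{H2}. Height functions are a standard tool for ice-type models, and sorting a product by meets and joins is the straightening law of Hibi rings \cite{Hibi}.

The contents of the sections are as follows.
\begin{itemize}
\item Section \ref{sec:tgwa} fixes the definitions.
\item Section \ref{sec:towers} constructs $\Delta$ and gives the counterexample.
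\item Section \ref{sec:cyl} determines the simple modules in rank two and proves the presentation.
\end{itemize}

\subsection{Future Directions}
Two questions are left open.
\begin{itemize}
\item For which pairs $t,t'$ over a polynomial ring in several variables does $\Delta$ exist without dividing by torsion?
\item Lemma \ref{lem:words} applies to all weight modules. Can it be used to describe the indecomposable ones, as asked for in \cite{HR}?
\end{itemize}

\section{Twisted generalized Weyl algebras}\label{sec:tgwa}

Throughout, $R$ is an integral domain with fraction field $K$, and $\si_1^{1/2},\dots,\si_n^{1/2}$ are commuting automorphisms of $R$. We write $\si^g=\si_1^{g_1}\cdots\si_n^{g_n}$ for $g\in\Z^n$. Torsion and tensor products over $R$ always refer to left $R$-module structures.

\begin{Definition}
A \emph{$\si$-graded ring} is a $\Z^n$-graded ring $A$ with a homomorphism $R\to A_0$ such that $ar=\si^g(r)a$ for all $a\in A_g$ and $r\in R$.
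\end{Definition}

The torsion of such a ring is a graded two-sided ideal. Indeed, $ra=0$ implies $r(ab)=0$ and $\si^g(r)(ba)=0$ for $b\in A_g$.

\begin{Definition}[{\cite{MT}, in the form used in \cite{HR}}]
For $t\in(R\setminus\{0\})^n$, let $\tilde A(t)$ be the $R$-ring generated by $X_1^\pm,\dots,X_n^\pm$ with relations
\begin{equation}\label{eq:rels}
X_i^\pm r=\si_i^{\pm1}(r)X_i^\pm,\qquad X_i^\pm X_i^\mp=\si_i^{\pm1/2}(t_i),\qquad [X_i^+,X_j^-]=0\quad(i\ne j).
\end{equation}
It is $\si$-graded, with $\deg X_i^\pm=\pm\mathbf e_i$. The \emph{TGWA} $A(t)$ is the quotient of $\tilde A(t)$ by its torsion. We let $\Omega$ be the set of those $t$ for which $R\to A(t)$ is injective.
\end{Definition}

\section{Towers of twisted generalized Weyl algebras}\label{sec:towers}

Factorwise multiplication is in general not defined on all of $A(t)\otimes_RA(t')$. For example, multiplying $r\otimes1=1\otimes r$ on the left by $X_i^+\otimes1$ would give $\si_i(r)X_i^+\otimes1=rX_i^+\otimes1$. So we first specify the part on which it is defined.

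\begin{Definition}
For $\si$-graded rings $A$ and $B$, put
\[
A\circ B=\bigoplus_{g\in\Z^n}A_g\otimes_RB_g\subseteq A\otimes_RB,\qquad A\boxtimes B=(A\circ B)/\text{torsion}.
\]
\end{Definition}

Let $M$ be an $A$-module and $N$ a $B$-module. Elements $a\in A_g$ and $b\in B_g$ are semilinear for the same automorphism $\si^g$, so $a\otimes b$ acts factorwise on $M\otimes_RN$. Thus $A\circ B$ is a $\si$-graded ring and $M\otimes_RN$ is a module over it. Since $A\boxtimes B$ is the image of $A\circ B$ in $K\otimes_R(A\circ B)$, both products are associative, symmetric, and functorial for graded homomorphisms of $R$-rings.

\begin{Theorem}\label{thm:coprod}
Let $t,t',t''\in\Omega$, and multiply tuples componentwise.
\begin{enumerate}[{\rm (a)}]
\item We have $tt'\in\Omega$, and there is a unique homomorphism of $R$-rings
\[
\Delta_{t,t'}:A(tt')\to A(t)\boxtimes A(t'),\qquad X_i^\pm\mapsto X_i^\pm\otimes X_i^\pm .
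\]
\item $(\Delta_{t,t'}\otimes\Id)\Delta_{tt',t''}=(\Id\otimes\Delta_{t',t''})\Delta_{t,t't''}$.
\item $P\Delta_{t,t'}=\Delta_{t',t}$, where $P$ exchanges the two factors.
\item If $n=1$, or if $R$ is a Pr\"ufer domain (for instance a principal ideal domain), then {\rm(a)--(c)} hold with $\circ$ in place of $\boxtimes$. In particular $\Delta_{t,t'}$ then takes values in $A(t)\otimes_RA(t')$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) In $A(t)\circ A(t')$, the elements $X_i^\pm\otimes X_i^\pm$ satisfy \eqref{eq:rels} for $tt'$. The first relation holds because of their degrees, and the third holds in each factor. The second is the equality $\si_i^{\pm1/2}(t_i)\otimes\si_i^{\pm1/2}(t_i')=\si_i^{\pm1/2}(t_it_i')\otimes1$. This gives a graded homomorphism $\tilde A(tt')\to A(t)\circ A(t')$. Being $R$-linear, it sends torsion to torsion, and so induces $\Delta_{t,t'}$. The element $1\otimes1$ is a tensor product of nonzero vectors over $K$, hence is not torsion. Therefore $tt'\in\Omega$.

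Uniqueness, (b) and (c) follow by evaluating on the generators.

(d) Torsion-free modules over a Pr\"ufer domain are flat. If $n=1$, each $A(t)_g$ is torsion-free and generated by a power of $X_1^+$ or $X_1^-$, so it is free. In either case the tensor products involved are flat and have no torsion.
\end{proof}

\begin{Example}\label{ex:counter}
We show that the conclusion of (d), and hence \cite[Thm.~3.3(a)]{HR}, fails for $n=2$ and $R=\C[x,y]$. Let $\tau$ be the automorphism that fixes $x+y$ and multiplies $x-y$ by $\sqrt{-1}$, so that $\tau^2$ exchanges $x$ and $y$. Take
\[
\si_1^{1/2}=\si_2^{1/2}=\tau,\qquad t=(\tau x,\tau y),\qquad t'=(\tau y,\tau x).
\]
In the skew Laurent ring $R[u^{\pm1};\tau^2]$, the assignment
\[
X_1^+\mapsto u,\qquad X_1^-\mapsto xu^{-1},\qquad X_2^+\mapsto xu,\qquad X_2^-\mapsto u^{-1}
\]
satisfies \eqref{eq:rels} for $t$. The target is torsion-free, so we get a homomorphism from $A(t)$, and $t\in\Omega$.

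Let $\Fm=(x,y)$. Every word of degree $(1,1)$ contains $X_2^+$, so $A(t)_{(1,1)}$ maps into $\Fm u^2$. The images of $X_1^+X_2^+$ and $X_2^+X_1^+$ are $yu^2$ and $xu^2$, which are independent modulo $\Fm^2u^2$. Hence these two words are linearly independent in the $\C$-algebra $A(t)/\Fm A(t)$. Exchanging the indices gives the same conclusions for $t'$. It follows that $X_1^+\otimes X_1^+$ and $X_2^+\otimes X_2^+$ do not commute, even in the quotient
\[
A(t)/\Fm A(t)\otimes_\C A(t')/\Fm A(t')
\]
of $A(t)\otimes_RA(t')$. On the other hand, in $A(tt')$ the element $X_1^\pm X_1^\mp=xy$ is central, and
\[
xy\,X_1^+X_2^+=X_1^+X_2^+X_1^-X_1^+=X_1^+X_1^-X_2^+X_1^+=xy\,X_2^+X_1^+ .
\]
So $X_1^+$ and $X_2^+$ commute in $A(tt')$, and no homomorphism can send $X_i^+$ to $X_i^+\otimes X_i^+$ for both $i$.

The same conclusion holds if $A(t)\otimes_RA(t')$ is read as the quotient of $A(t)\otimes_\Z A(t')$ by the two-sided ideal generated by all $ra\otimes b-a\otimes rb$. Indeed, the $\C$-algebra displayed above is a quotient of that ring too.
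\end{Example}

\section{Rank two setting (Cylinder)}\label{sec:cyl}

From now on the rank is two, $m$ and $n$ denote coprime positive integers, and
\[
R=\C[z],\qquad \si_1^{1/2}(z)=z+\tfrac n2,\qquad \si_2^{1/2}(z)=z-\tfrac m2 .
\]
Tile the cylinder $C=\R^2/\Z(m,n)$ by the unit squares centered at the points of $\Z^2$, called \emph{faces}. The coordinates
\[
\theta(a,b)=a+b\pmod{m+n},\qquad \ell(a,b)=mb-na
\]
identify $C$ with $S^1\times\R$. The words ``above'' and ``below'' refer to $\ell$. We evaluate $\ell$ on faces and edges at their centers. This identifies the set of faces with $\Z$.

\begin{Definition}[\cite{H,HR}]
A \emph{configuration} is a finitely supported function $\om$ from the edges to $\N$ satisfying the \emph{ice rule}: at each vertex, the west and south edges have the same total value as the east and north edges. We put $A(\om)=A(t^\om)$, where
\[
t_1^\om=\prod_{e\text{ vertical}}(z-\ell(e))^{\om(e)},\qquad
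t_2^\om=\prod_{e\text{ horizontal}}(z-\ell(e))^{\om(e)} .
\]
A \emph{path} is a closed edge path with $m$ east steps and $n$ north steps, regarded as a configuration. Sums and differences of paths are always taken as functions on edges.
\end{Definition}

A \emph{weight module} will mean a module $M=\bigoplus_{\la\in\Z}M_\la$, where $z$ acts on $M_\la$ by $\la$ and $\dim M_\la<\infty$. These form the category $A(\om)\text{-wmod}_\CO$, where $\CO$ stands for the orbit of integral weights. The product $M\otimes_RM'=\bigoplus_\la M_\la\otimes_\C M'_\la$ is exact in each variable, and $t^{\om+\om'}=t^\om t^{\om'}$. Lemma \ref{lem:embed} will show that the monoid $\Omega'$ of all $t^\om$ lies in $\Omega$. Theorem \ref{thm:coprod} then makes
\[
\scA(\Omega',\CO)=\bigoplus_\om\C\otimes_\Z K_0\big(A(\om)\text{-wmod}_\CO\big)
\]
into a commutative associative algebra, graded by configurations.

\subsection{Paths and chambers}
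Every east or north step increases $\theta$ by one. So a path is the graph $\ell=\pi(\theta)$ of a continuous function on the circle, and we order paths pointwise. Let $D_\pi^+$ and $D_\pi^-$ be the open regions above and below $\pi$.

Given $\om$ and a nonintegral $\theta$, list the points over $\theta$ on the edges $e$, each repeated $\om(e)$ times, in increasing order. By the ice rule, these lists have the same limit from both sides at each integral $\theta$. They therefore have a constant length $k$, and their entries trace out paths
\[
\om_1\le\dots\le\om_k,\qquad \om=\om_1+\dots+\om_k .
\]
We call these the \emph{sorted paths} of $\om$. The sorted paths of $\pi+\nu$ are the pointwise minimum $\pi\wedge\nu$ and maximum $\pi\vee\nu$.

\begin{Remark}\label{rem:sort}
Any list of paths with sum $\om$ can be turned into $\om_1,\dots,\om_k$ by moves $(\pi,\nu)\mapsto(\pi\wedge\nu,\pi\vee\nu)$. Indeed, bubble sort uses a fixed sequence of such moves, so it sorts the values at all $\theta$ simultaneously.
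\end{Remark}

The closed edges $e$ with $\om(e)>0$ are the \emph{walls} of $\om$, and the components of the complement of their union are its \emph{chambers}. Put $\om_0=-\infty$ and $\om_{k+1}=\infty$. The chambers of \emph{height} $j$ are the components of the region $\om_j(\theta)<\ell<\om_{j+1}(\theta)$. If $\om_j$ and $\om_{j+1}$ are disjoint, this region is one \emph{annulus}. Otherwise it consists of finitely many \emph{discs}, one over each maximal open arc on which $\om_j<\om_{j+1}$.

Let $h(\la)=h_\om(\la)$ be the height of the face $\la$, that is, the number of paths below it. Then $h_\om$ is additive in $\om$, we have $0\le h\le k$, and $h(\la)=k$ for all large $\la$.

\subsection{Simple weight modules}
Rename the generators as
\[
E_1=X_1^-,\qquad E_2=X_2^+,\qquad F_1=X_1^+,\qquad F_2=X_2^- .
\]
The degrees of $E_1$ and $E_2$ are the west step $g_1=(-1,0)$ and the north step $g_2=(0,1)$. Put $d_i=\ell(g_i)$, so that $d_1=n$ and $d_2=m$. The step $g_i$ from the face $\la$ crosses an edge $e$ with $\ell(e)=\la+d_i/2$ and $\om(e)=h(\la+d_i)-h(\la)$. Therefore
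\begin{equation}\label{eq:p}
p_i(z):=t_i^\om\big(z+\tfrac{d_i}2\big)=\prod_{\la\in\Z}(z-\la)^{h(\la+d_i)-h(\la)},
\end{equation}
and $p_i(\la)=0$ exactly when this step crosses a wall. Apart from the rules for moving polynomials past the generators, the relations \eqref{eq:rels} now read
\begin{equation}\label{eq:EF}
F_iE_i=p_i(z),\qquad E_iF_i=p_i(z-d_i),\qquad [E_1,E_2]=[F_1,F_2]=0 .
\end{equation}

Let $B=\bigoplus_{g\in\Z^2}u^g\,\C[z]$ be the skew group algebra with $zu^g=u^g(z+\ell(g))$. Note that $u^{(m,n)}$ is central in $B$.

\begin{Lemma}\label{lem:embed}
There is an embedding of $\C[z]$-rings $A(\om)\to B$ with $E_i\mapsto u^{g_i}$ and $F_i\mapsto p_i(z)u^{-g_i}$.
\end{Lemma}

\begin{proof}
The only relation that is not immediate is $[F_1,F_2]=0$. It holds because the exponents in \eqref{eq:p} telescope:
\[
p_1(z)p_2(z+d_1)=\prod_\la(z-\la)^{h(\la+d_1+d_2)-h(\la)}=p_2(z)p_1(z+d_2).
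\]
So we have a homomorphism $\tilde A(t^\om)\to B$, which kills torsion. In the localization $\C(z)\otimes_R\tilde A(t^\om)$, the $E_i$ are commuting units and $F_i=p_i(z)E_i^{-1}$. Hence the localization is spanned over $\C(z)$ by the Laurent monomials in $E_1,E_2$. Their images $u^g$ are linearly independent, so the kernel is exactly the torsion.
\end{proof}

A word $w$ of degree $g$ in the $E_i$ and $F_i$ can thus be written as $w=u^gf_w(z)$, with $f_w$ a nonzero polynomial. Read from right to left and started at a face $\la$, it describes a walk on the faces. The \emph{descent} of this walk is the sum of the decreases of $h$ over those steps at which $h$ decreases.

\begin{Lemma}\label{lem:words}
The order of $f_w$ at $\la$ is the descent of $w$ from $\la$. If $w'$ has the same degree as $w$ and no greater descent from $\la$, then on the weight space $M_\la$ of any weight module
\[
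w=(f_w/f_{w'})(\la)\,w' .
\]
In particular, $wM_\la=0$ if the descent of $w'$ is strictly smaller.
\end{Lemma}

\begin{proof}
A letter $E_i$ contributes no factor to $f_w$ and does not decrease $h$. A letter $F_i$ which steps from $\mu+d_i$ to $\mu$ contributes $p_i(z+\mu-\la)$, whose order at $\la$ is $h(\mu+d_i)-h(\mu)$. This proves the first claim. Now write $f_w/f_{w'}=a/b$, with polynomials $a,b$ and $b(\la)\ne0$. The identity $w\,b(z)=w'a(z)$ holds in $B$, hence in $A(\om)$, and we apply it to $M_\la$.
\end{proof}

Fix a homomorphism $\kappa:\Z^2\to\Z$ with $\kappa(m,n)=1$. For $\xi\in\C^\times$, let $B$ act on $\bigoplus_{\la\in\Z}\C v_\la$ by $zv_\la=\la v_\la$ and $u^gv_\la=\xi^{\kappa(g)}v_{\la+\ell(g)}$. Then
\begin{equation}\label{eq:action}
E_iv_\la=\xi^{\kappa(g_i)}v_{\la+d_i},\qquad F_iv_{\la+d_i}=\xi^{-\kappa(g_i)}p_i(\la)v_\la .
\end{equation}
Every step that decreases $h$ acts by zero, so the spans of $\{v_\la\mid h(\la)\ge j\}$ form a filtration by $A(\om)$-submodules. In the associated graded module, all steps across walls act by zero, and the other steps act by \eqref{eq:action}.

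\begin{Definition}
For a union $S$ of chambers, $M^\om_{S,\xi}$ is the direct summand of this associated graded module spanned by the $v_\la$ with $\la\in S$.
\end{Definition}

Under addition of configurations, the polynomials $p_i$ multiply and the sets of walls are united. Hence $v_\la\otimes v_\la\mapsto v_\la$ gives the second of the isomorphisms
\begin{equation}\label{eq:tensor}
M^\om_{S,\xi}\simeq\bigoplus_{\text{chambers }D\subseteq S}M^\om_{D,\xi},\qquad\qquad
M^\om_{S,\xi}\otimes_RM^{\om'}_{S',\xi'}\simeq M^{\om+\om'}_{S\cap S',\,\xi\xi'} .
\end{equation}
Call a pair $(D,\xi)$ \emph{reduced} if $D$ is an annular chamber and $\xi\in\C^\times$, or if $D$ is a disc and $\xi=1$. (In \cite{H,HR} the discs carry the label $0$ instead.)

\begin{Proposition}\label{prop:simples}
The modules $M^\om_{D,\xi}$ with $(D,\xi)$ reduced are the simple weight modules of $A(\om)$, without repetition, and their classes form a basis of $K_0(A(\om)\text{\rm-wmod}_\CO)$. If $D$ is a disc, then $M^\om_{D,\xi}\simeq M^\om_{D,1}$ for every $\xi$.
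\end{Proposition}

\begin{proof}
By \eqref{eq:EF}, a step that crosses no wall is a bijection between the corresponding weight spaces of any weight module. So each $M^\om_{D,\xi}$ is simple. Also, the dimensions of the weight spaces are constant on each of the finitely many chambers, so every weight module has finite length. It remains to identify a given simple weight module $M$.

The elements of $A(\om)$ that commute with $z$ lie in the commutative algebra $\C[z,u^{\pm(m,n)}]$, and they act irreducibly on each nonzero $M_\la$. Hence $\dim M_\la\le1$.

Suppose that a step across a wall is nonzero on some $M_\la$. By simplicity it extends to a closed walk $w$ from $\la$ which acts on $M_\la$ by a nonzero scalar. Since $h$ is not constant along this closed walk, $w^{k+1}$ has descent at least $k+1$. For large $r$, the word $F_2^{\,r}w^{k+1}E_2^{\,r}$ has the same degree and has descent $k-h(\la)\le k$, because its middle part stays where $h=k$. Lemma \ref{lem:words} gives $w^{k+1}M_\la=0$, a contradiction. So all steps across walls vanish, and $M$ is supported on a single chamber $D$.

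Fix $\la\in D$ and $0\ne v\in M_\la$. For a word $w$ of degree $g$ whose walk from $\la$ crosses no wall, put
\[
v(g)=f_w(\la)^{-1}wv\in M_{\la+\ell(g)}\setminus\{0\}.
\]
By Lemma \ref{lem:words}, this depends only on $g$. Since $f_{E_iw}=f_w$, we have $E_iv(g)=v(g+g_i)$ for steps within $D$.

If $D$ is a disc, each of its faces is reached by exactly one $g$, and we put $\xi=1$. If $D$ is an annulus, it contains a closed walk $w_0$ from $\la$ of degree $(m,n)$. We then let $\xi$ be the scalar by which $f_{w_0}(\la)^{-1}w_0$ acts on $M_\la$. From $f_{ww_0}=f_wf_{w_0}$ we get $v(g+(m,n))=\xi v(g)$.

In both cases $v_{\la+\ell(g)}:=\xi^{-\kappa(g)}v(g)$ is a well-defined basis of $M$. For steps within $D$ it satisfies the first formula of \eqref{eq:action}, and hence also the second, since $F_iE_i=p_i(z)$. Thus $M\simeq M^\om_{D,\xi}$. Finally, for an annulus, $f_{w_0}(\la)^{-1}w_0$ acts on $v_\la\in M^\om_{D,\xi}$ by $\xi$. So different values of $\xi$ give nonisomorphic modules.
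\end{proof}

\subsection{The algebra $\scA(\Omega',\CO)$}

\begin{Definition}
Let $\scP$ be the commutative $\C$-algebra with generators $\gamma_\xi$ for $\xi\in\C^\times$ and $x_\pi^\pm$ for paths $\pi$, subject to the relations of \cite[Thm.~5.16]{HR}:
\begin{enumerate}[{\rm (i)}]
\item $\gamma_1=1$;
\item $\gamma_\xi\gamma_{\xi'}=\gamma_{\xi\xi'}$;
\item $x_{\pi_1}^\pm x_{\pi_2}^\pm=x_{\pi_1'}^\pm x_{\pi_2'}^\pm$, if $\pi_1+\pi_2=\pi_1'+\pi_2'$;
\item $x_{\pi_1}^+x_{\pi_2}^-=0$, if $\pi_1\ge\pi_2$;
\item $x_{\pi_1}^+x_{\pi_2}^-+x_{\pi_3}^+x_{\pi_4}^-=x_{\pi_1'}^+x_{\pi_2'}^-+x_{\pi_3'}^+x_{\pi_4'}^-$, if $\pi_1+\pi_2=\pi_3+\pi_4=\pi_1'+\pi_2'=\pi_3'+\pi_4'$ and $\pi_1+\pi_3=\pi_1'+\pi_3'$;
\item $\gamma_\xi x_{\pi_1}^+x_{\pi_2}^-=x_{\pi_1}^+x_{\pi_2}^-$, if $\pi_1$ and $\pi_2$ have a point in common.
\end{enumerate}
It is graded by configurations, with $\deg\gamma_\xi=0$ and $\deg x_\pi^\pm=\pi$. For a configuration $\om$ with $k$ sorted paths and $0\le j\le k$, put
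\[
b_j(\om)=x^+_{\om_1}\cdots x^+_{\om_j}\,x^-_{\om_{j+1}}\cdots x^-_{\om_k}.
\]
\end{Definition}

\begin{Lemma}\label{lem:exchange}
Let $\mathbf x\in\scP$ be a monomial of degree $\om$ in the $x_\pi^\pm$ with $j$ plus factors and at least one factor of each sign. Suppose that its plus paths have a greatest member $\nu$ and its minus paths have a least member $\rho$. Then
\[
\mathbf x=x_\nu^+\,b_{j-1}(\om-\nu)\qquad\text{and}\qquad\mathbf x=x_\rho^-\,b_j(\om-\rho).
\]
\end{Lemma}

\begin{proof}
Let $q$ be an indeterminate and put $y_\pi=x_\pi^-+qx_\pi^+\in\scP[q]$. Then $y_\pi y_{\pi'}=y_{\pi\wedge\pi'}\,y_{\pi\vee\pi'}$. Indeed, the coefficients of $1$ and $q^2$ agree by (iii). Those of $q$ agree by (v), applied with $(\pi_3,\pi_4)=(\pi_2,\pi_1)$ and $(\pi_3',\pi_4')=(\pi_2',\pi_1')$. By Remark \ref{rem:sort} we may therefore sort any product of the $y_\pi$. Expanding the sorted product and using (iv), we obtain, for arbitrary paths $\pi_1,\dots,\pi_s$,
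\begin{equation}\label{eq:gen}
\prod_{a=1}^s\big(x^-_{\pi_a}+qx^+_{\pi_a}\big)=\sum_{i=0}^sq^i\,b_i(\pi_1+\dots+\pi_s).
\end{equation}

Remove one factor $x_\nu^+$ from $\mathbf x$ and apply \eqref{eq:gen} to the remaining paths. Multiply by $x_\nu^+$ and compare the coefficients of $q^{j-1}$. By (iv), $x_\nu^+x_\pi^-=0$ for each of the other $j-1$ plus paths $\pi$. These paths thus supply all $j-1$ powers of $q$, and the only surviving term on the left is $\mathbf x$. This gives the first formula.

For the second, do the same with $x_\rho^-$ and $q^j$. By (iv), the other minus paths supply no power of $q$, so again only $\mathbf x$ survives.
\end{proof}

\begin{Theorem}\label{thm:pres}
There is an isomorphism of graded algebras $\alpha:\scP\to\scA(\Omega',\CO)$ given by
\[
\gamma_\xi\mapsto[M^0_{C,\xi}],\qquad x_\pi^\pm\mapsto[M^\pi_{D_\pi^\pm,1}].
\]
\end{Theorem}

\begin{proof}
\emph{The relations hold.} By \eqref{eq:tensor} and Proposition \ref{prop:simples}, the class $[M^0_{C,1}]$ is the identity. Moreover, a monomial $\gamma_\xi\prod_ax_{\pi_a}^{\varepsilon_a}$ of degree $\om$ is sent to $[M^\om_{S,\xi}]$, where $S=\bigcap_aD_{\pi_a}^{\varepsilon_a}$. This gives (i), (ii) and (iv). It also gives (iii), because there $S$ is the top or the bottom chamber of $\pi_1+\pi_2$. In (vi), $S$ is a union of chambers of height one for $\pi_1+\pi_2$. These are discs, so $\xi$ has no effect. For (v), let $\om=\pi_1+\pi_2$. The indicator function of $D_{\pi_1}^+\cap D_{\pi_2}^-$ on faces is $h_{\pi_1}-h_{\om_2}$. Hence on both sides of (v), the coefficient of $[M^\om_{D,1}]$ is the value of $h_{\pi_1+\pi_3}-2h_{\om_2}$ on $D$.

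\emph{A spanning set.} Fix $\om$, with sorted paths $\om_1,\dots,\om_k$. We attach a monomial $b_D$ to each chamber $D$, and show that every monomial $\mathbf x$ of degree $\om$ in the $x_\pi^\pm$ is a sum of these. Let $j$ be the number of plus factors of $\mathbf x$. By (iii) and Remark \ref{rem:sort}, we may sort its plus paths and its minus paths separately. If $j\in\{0,k\}$, then $\mathbf x=b_j(\om)$. In this case there is a single chamber $D$ of height $j$, an annulus, and we put $b_D=b_j(\om)$.

Now let $0<j<k$. For a set $S$ of chambers of height $j$, let $\rho_S$ be the path that follows $\om_{j+1}$ over the arcs of the chambers in $S$ and follows $\om_j$ elsewhere. Let $S^c$ be the complementary set of chambers of height $j$, so that $\rho_S+\rho_{S^c}=\om_j+\om_{j+1}$. Put
\[
b(S)=x^+_{\om_1}\cdots x^+_{\om_{j-1}}\cdot x^+_{\rho_{S^c}}\,x^-_{\rho_S}\cdot x^-_{\om_{j+2}}\cdots x^-_{\om_k},\qquad b_D=b(\{D\}).
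\]
The first formula of Lemma \ref{lem:exchange} rewrites $\mathbf x$ as a monomial whose least minus path is $\rho=(\om-\nu)_j$. When one entry is deleted from a sorted list, the new $j$-th entry is the old $j$-th or $(j+1)$-st. Hence $\rho(\theta)\in\{\om_j(\theta),\om_{j+1}(\theta)\}$ for all $\theta$, and by continuity $\rho=\rho_S$ for some $S$. The sorted paths of $\om-\rho_S$ are $\om_1,\dots,\om_{j-1},\rho_{S^c},\om_{j+2},\dots,\om_k$. So after sorting the plus paths of the rewritten monomial, the second formula of Lemma \ref{lem:exchange} gives
\[
\mathbf x=x^-_{\rho_S}\,b_j(\om-\rho_S)=b(S).
\]
We have $b(\emptyset)=0$ by (iv). Since $\rho_{S^c}+\rho_{T^c}=\rho_{(S\cup T)^c}+\rho_{(S\cap T)^c}$, relation (v) gives $b(S)+b(T)=b(S\cup T)+b(S\cap T)$. Therefore $\mathbf x=\sum_{D\in S}b_D$.

\emph{Conclusion.} If $D$ is a disc of height $j$, then $\om_j$ and $\om_{j+1}$ have a common point. This point lies on every $\rho_S$, so $\gamma_\xi b_D=b_D$ by (vi). Together with (i) and (ii), this shows that the component of $\scP$ of degree $\om$ is spanned by the elements $\gamma_\xi b_D$ with $(D,\xi)$ reduced.

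For $0<j<k$, the region above $\rho_{\{D\}^c}$ and below $\rho_{\{D\}}$ is exactly $D$, and it lies above $\om_{j-1}$ and below $\om_{j+2}$. Hence $\alpha(\gamma_\xi b_D)=[M^\om_{D,\xi}]$, and the same is clear for $j\in\{0,k\}$. By Proposition \ref{prop:simples}, $\alpha$ carries a spanning family bijectively onto a basis. It is therefore an isomorphism.
\end{proof}

\end{document}
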